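\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\defhigh}[1]{\textsc{#1}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the Limit Theorem of Barmpalias and Lewis-Pye for all reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barmpalias and Lewis-Pye~\cite{BLP} proved that the errors of computable increasing approximations to two left-c.e.\ reals have a convergent ratio whenever the real in the denominator is Martin-L\"of random. Titov~\cite{Titov-2024} extended this to arbitrary reals: if $\beta$ is Martin-L\"of random and $g$ is a nondecreasing translation function from $\beta$ to $\alpha$, then
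\[
\lim_{q\nearrow\beta}\frac{\alpha-g(q)}{\beta-q}
\]
exists, is finite, and is the same for all such $g$.

We give a short, self-contained proof of Titov's theorem. All three assertions come from a single elementary construction, which turns an effectively open cover of one of the two reals into a cover of the other. No crossing inequality is needed.
\end{abstract}

\section{Introduction and background}

\subsection*{Preliminaries}

A general reference for algorithmic randomness is Downey and Hirschfeldt~\cite{DH}. As in~\cite{Titov-2024}, the reals $\alpha$ and $\beta$ are taken from $[0,1)$. Open sets are subsets of $\mathbb R$, and $\mu$ is Lebesgue measure.

\begin{definition}
An open set is \defhigh{c.e.}\ if it is the union of a computably enumerable family of open intervals with rational endpoints. An \defhigh{index} of the open set is an index of such a family.

A \defhigh{Martin-L\"of test} is a sequence $U_0,U_1,\dots$ of uniformly c.e.\ open sets with $\mu(U_k)\le 2^{-k}$. It \defhigh{covers} the reals in $\bigcap_k U_k$. A real is \defhigh{Martin-L\"of random} if no such test covers it.
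\end{definition}

\begin{definition}
Let $g$ be a partial computable function from $\mathbb Q\cap[0,1)$ to $\mathbb Q\cap[0,1)$. We call $g$ a \defhigh{translation function} from $\beta$ to $\alpha$ if $g(q)$ is defined and smaller than $\alpha$ for every rational $q\in[0,\beta)$, and $g(q)\to\alpha$ as $q\nearrow\beta$. It is \defhigh{nondecreasing} if $g(p)\le g(q)$ for all $p\le q$ in its domain.
\end{definition}

Translation functions underlie Solovay reducibility~\cite{Solovay}, which asks for such a function with $(\alpha-g(q))/(\beta-q)$ bounded for $q<\beta$.

\subsection*{The Limit Theorem and its earlier proofs}

A real is \defhigh{left-c.e.}\ if it is the limit of a computable increasing sequence of rationals. For such reals, the ratio in the next theorem is bounded by the work of Ku\v{c}era and Slaman~\cite{KS}. Its convergence was proved by Barmpalias and Lewis-Pye~\cite{BLP}, and a shorter proof was given by Miller~\cite{Miller}.

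\begin{theorem}[Barmpalias, Lewis-Pye, 2017]\label{thm:BLP}
Let $(a_n)$ and $(b_n)$ be computable strictly increasing sequences of rationals with limits $\alpha$ and $\beta$, where $\beta$ is Martin-L\"of random. Then $(\alpha-a_n)/(\beta-b_n)$ has a finite limit that depends only on $\alpha$ and $\beta$. The limit is $0$ exactly when $\alpha$ is not Martin-L\"of random.
\end{theorem}

Titov~\cite{Titov-2024} replaced the two sequences by a nondecreasing translation function and dropped the assumption that the reals are left-c.e.; his result is Theorem~\ref{thm:main} below. The new difficulty is that the domain of a translation function is enumerated in no particular order and may extend beyond $\beta$. Titov builds three different tests, for boundedness, for convergence and for uniqueness of the limit. The second requires a long combinatorial analysis.

The simplest earlier treatment that we know is due to Andreev and Shen~\cite{AS}. They give a new proof of Bishop's upcrossing inequality~\cite{Bishop}, using a game and a potential function, and derive from it an integral test that counts the oscillations of the ratio. For arbitrary reals, this shows that a finite or infinite limit exists. They refer to~\cite{Titov-2024} for finiteness, and they treat uniqueness only for left-c.e.\ reals. A complete proof along this route thus still consists of three separate arguments.

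\subsection*{The present proof and its sources}

We use one construction and do not count oscillations. If the lower limit of the ratio is below $c$, we turn any c.e.\ open set containing $\beta$ into one that contains $\alpha$ and has at most $c$ times the measure. If the upper limit is above $b$, the same construction with the axes exchanged leads from $\alpha$ back to $\beta$, with the factor $1/b$. For $c<b$, repeating this round trip shows that $\beta$ is not random. The two directions may use different translation functions, so uniqueness needs no further argument.

The ingredients have a history. Moving a cover from one real to another goes back to Solovay~\cite{Solovay}. The intervals in~\eqref{eq:T} are essentially those of Titov's boundedness test~\cite[Section~2.1]{Titov-2024}, which descends from~\cite{KS} and~\cite[Lemma~1.1]{Miller}. Our estimate of their measure is a discrete form of the rising sun lemma, and a similar recursion appears in the account of the Ku\v{c}era--Slaman argument in~\cite{AS}. Alternating two rising sun estimates to obtain geometric decay is the method of Riesz~\cite{Riesz} for differentiating monotone functions. Geometric bounds on the oscillations of such functions were proved by Ivanov~\cite{Ivanov}; see also~\cite{CE}.

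What we add is the localization of the boundedness test to an arbitrary c.e.\ open set, in a form that is symmetric in the two axes. The test can then be iterated effectively, and it proves the whole theorem.

\section{The theorem}\label{sec:theorem}

\begin{theorem}[Titov, 2024]\label{thm:main}
Let $\alpha$ be any real and let $\beta$ be Martin-L\"of random. There is a real $d\ge0$ such that all nondecreasing translation functions $g$ from $\beta$ to $\alpha$ satisfy
\[
\lim_{q\nearrow\beta}\frac{\alpha-g(q)}{\beta-q}=d.
\]
\end{theorem}

We first define an operator on open sets and state three claims about it. The theorem is deduced from the claims in Sections~\ref{sec:bounded} and~\ref{sec:limit}, and the claims are proved immediately afterwards.

\subsection*{The notation and three claims}

We write $\pt xy$ for a point of the plane and order points coordinatewise. A \defhigh{chain} is a subset of $\mathbb Q^2$ in which any two points are comparable.

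Let $\Gamma$ be a chain and $c>0$ a rational. For an open set $U$, define the open set
\begin{equation}\label{eq:T}
T_{\Gamma,c}(U)=\bigcup\Big\{\big(y',\;y+c(x'-x)\big)\;:\;\pt xy\le\pt{x'}{y'}\text{ in }\Gamma,\ [x,x']\subseteq U\Big\},
\end{equation}
where an interval $(u,v)$ with $u\ge v$ is empty. The interval in~\eqref{eq:T} consists of the heights, at abscissa $x'$, that lie above $\pt{x'}{y'}$ and below the line of slope $c$ through $\pt xy$.

Call $\Gamma$ \defhigh{$c$-flat} at a point $\pt\xi\eta\in\mathbb R^2$ if there is a sequence of points $\pt{x_n}{y_n}\in\Gamma$ that converges to $\pt\xi\eta$ and satisfies
\begin{equation}\label{eq:flat}
0<\eta-y_n<c(\xi-x_n)\qquad\text{for all }n.
\end{equation}
The sequence need not be computable.

\begin{claim}\label{cl:measure}
$\mu\big(T_{\Gamma,c}(U)\big)\le c\,\mu(U)$.
\end{claim}

\begin{claim}\label{cl:cover}
If $\Gamma$ is $c$-flat at $\pt\xi\eta$ and $\xi\in U$, then $\eta\in T_{\Gamma,c}(U)$.
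\end{claim}

\begin{claim}\label{cl:effective}
If $\Gamma$ and $U$ are c.e., then so is $T_{\Gamma,c}(U)$, uniformly in $c$ and in an index of $U$.
\end{claim}

Now fix $\alpha$ and $\beta$ as in the theorem. We may assume that some nondecreasing translation function from $\beta$ to $\alpha$ exists. Then both reals lie in $(0,1)$, since $\beta$ is irrational and $\alpha$ exceeds a value of that function. For each such function $g$, put
\[
\rho_g(q)=\frac{\alpha-g(q)}{\beta-q}>0\qquad(q<\beta).
\]
All limits of $\rho_g$ are taken for $q\nearrow\beta$. The graph of $g$ and its mirror image,
\[
G=\{\pt q{g(q)}:q\in\operatorname{dom}g\},\qquad G^*=\{\pt{g(q)}q:q\in\operatorname{dom}g\},
\]
are c.e.\ chains. For positive rationals $c$ and $b$, we have
\begin{align}
\liminf\rho_g<c&\implies G\text{ is $c$-flat at }\pt\beta\alpha,\label{eq:forth}\\
\limsup\rho_g>b&\implies G^*\text{ is $(1/b)$-flat at }\pt\alpha\beta.\label{eq:back}
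\end{align}
Indeed, choose $q_n\nearrow\beta$ with $\rho_g(q_n)<c$, respectively $\rho_g(q_n)>b$. Then $g(q_n)\to\alpha$, and~\eqref{eq:flat} holds in the form $0<\alpha-g(q_n)<c(\beta-q_n)$, respectively $0<\beta-q_n<(\alpha-g(q_n))/b$.

\subsection{The upper limit is finite}\label{sec:bounded}

Suppose that $\limsup\rho_g=\infty$. By~\eqref{eq:back}, the chain $G^*$ is $2^{-k}$-flat at $\pt\alpha\beta$ for every $k$. By Claims~\ref{cl:measure} and~\ref{cl:effective}, the sets $T_{G^*,2^{-k}}\big((0,1)\big)$ form a Martin-L\"of test. Since $\alpha\in(0,1)$, this test covers $\beta$ by Claim~\ref{cl:cover}, a contradiction.

\subsection{The limit exists and is unique}\label{sec:limit}

Let $f$ and $g$ be nondecreasing translation functions from $\beta$ to $\alpha$, possibly equal. We show that
\begin{equation}\label{eq:compare}
\limsup\rho_f\le\liminf\rho_g.
\end{equation}
Otherwise, choose rationals $c$ and $b$ with $0\le\liminf\rho_g<c<b<\limsup\rho_f$. Let $G$ be the graph of $g$ and $F^*$ the mirror image of the graph of $f$. Define
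\[
U_0=(0,1),\qquad V_k=T_{G,c}(U_k),\qquad U_{k+1}=T_{F^*,1/b}(V_k).
\]
These open sets are uniformly c.e.\ by Claim~\ref{cl:effective}, and $\mu(U_k)\le(c/b)^k$ by Claim~\ref{cl:measure}. By Claim~\ref{cl:cover}, together with~\eqref{eq:forth} for $g$ and~\eqref{eq:back} for $f$,
\[
\beta\in U_k\implies\alpha\in V_k\implies\beta\in U_{k+1}.
\]
Hence $\beta$ lies in every $U_k$. If $(c/b)^m\le1/2$, then $U_0,U_m,U_{2m},\dots$ is a Martin-L\"of test that covers $\beta$. This contradiction proves~\eqref{eq:compare}.

For $f=g$, inequality~\eqref{eq:compare} says that $\lim\rho_g$ exists. The limit is nonnegative, and it is finite by Section~\ref{sec:bounded}. Applying~\eqref{eq:compare} to arbitrary $f$ and $g$, in both orders, gives $\lim\rho_f=\lim\rho_g$. Only the three claims remain to be proved.

\subsection*{The proof of Claim~\ref{cl:measure}}

A segment $[x,x']\subseteq U$ lies in a single connected component of $U$. So $T_{\Gamma,c}(U)$ is the union of the sets $T_{\Gamma,c}(J)$ over the countably many components $J$, and we may assume that $U$ is an interval. Points of $\Gamma$ with first coordinate outside $U$ play no role, so we discard them. By continuity of $\mu$ along increasing unions, we may also assume that $\Gamma$ is finite. If it is empty, there is nothing to prove.

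List $\Gamma$ as $\pt{x_0}{y_0}\le\dots\le\pt{x_n}{y_n}$, and let
\[
w_j=\max_{i\le j}\big(y_i+c(x_j-x_i)\big),\qquad I_j=(y_j,w_j).
\]
Then $T_{\Gamma,c}(U)=I_0\cup\dots\cup I_n$, and $I_0$ is empty. For $j\ge1$, we have
\[
w_j=\max\{y_j,\;w_{j-1}+c(x_j-x_{j-1})\}.
\]
Thus every $t\in I_j$ satisfies $y_{j-1}\le y_j<t<w_{j-1}+c(x_j-x_{j-1})$, and so
\[
I_j\setminus I_{j-1}\subseteq\big[w_{j-1},\;w_{j-1}+c(x_j-x_{j-1})\big).
\]
Summing over $j$ gives $\mu\big(T_{\Gamma,c}(U)\big)\le c(x_n-x_0)\le c\,\mu(U)$.

\subsection*{The proof of Claim~\ref{cl:cover}}

Take a sequence as in~\eqref{eq:flat}; in particular, $x_n<\xi$ and $y_n<\eta$ for all $n$. Since $U$ is open, we can fix $n$ with $[x_n,\xi]\subseteq U$. For all large $m$, we have $\pt{x_n}{y_n}\le\pt{x_m}{y_m}$ and $[x_n,x_m]\subseteq U$. As $\eta<y_n+c(\xi-x_n)$ and $x_m\to\xi$, for all large $m$ we also have
\[
y_m<\eta<y_n+c(x_m-x_n).
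\]
So $\eta$ belongs to one of the intervals in~\eqref{eq:T}.

\subsection*{The proof of Claim~\ref{cl:effective}}

By compactness, $[x,x']\subseteq U$ holds if and only if finitely many of the intervals enumerated into $U$ already cover $[x,x']$. This condition is c.e., uniformly in an index of $U$. Hence the intervals in~\eqref{eq:T}, whose endpoints are rational, can be enumerated uniformly.

This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion and further extensions}

The same claims show that the last assertion of Theorem~\ref{thm:BLP} holds for all reals as well.

\begin{corollary}\label{cor:zero}
Let $g$ be a nondecreasing translation function from a Martin-L\"of random real $\beta$ to a real $\alpha$, and let $d=\lim\rho_g$. Then $d=0$ if and only if $\alpha$ is not Martin-L\"of random.
\end{corollary}

\begin{proof}
If $d=0$, then by~\eqref{eq:forth} and the three claims, the sets $T_{G,2^{-k}}\big((0,1)\big)$ form a Martin-L\"of test that covers $\alpha$.

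If $d>0$, fix a natural number $m$ with $2^{-m}<d$. Suppose that a Martin-L\"of test $W_0,W_1,\dots$ covers $\alpha$. By~\eqref{eq:back} and the three claims, the sets $T_{G^*,2^m}(W_{k+m})$ form a Martin-L\"of test that covers $\beta$, which is impossible.
\end{proof}

We never used that $g$ is defined on all rationals below $\beta$. It suffices to have a c.e.\ chain with points that converge to $\pt\beta\alpha$ strictly from below in both coordinates. For sequences as in Theorem~\ref{thm:BLP}, the set $\{\pt{b_n}{a_n}:n\in\mathbb N\}$ is such a chain. So the arguments above, with $(\alpha-a_n)/(\beta-b_n)$ in place of $\rho_g(q)$, also prove that theorem directly.

Monotonicity, on the other hand, is used in Claim~\ref{cl:measure}, for the graph and for its mirror image. The present proof therefore does not cover Titov's later extension to translation functions of bounded variation~\cite{Titov-2025}, for which the method of Andreev and Shen~\cite{AS} still gives the existence of a finite or infinite limit.

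\end{document}
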